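\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Conj}[Thm]{Conjecture}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}


\begin{document}

\title{On the identifiability of all the points of a general secant space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that \emph{every} point in the span of $k+1$ general points of $(\PP^1)^m$ has a unique shortest decomposition, for $k+1\leq (1-o(1))\,2^m/(m+1)$. The analogous statement holds for all Segre products in which each factor has a small share of the dimension, and it survives any linear projection with small center. The statement fails for $k+1\geq 2^m/(m+2-o(1))$, which is below the threshold of generic identifiability.

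\medskip\noindent MSC. 14N07, 15A69, 62H17
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the uniqueness of decompositions of tensors as sums of points of a Segre product $X$. Our guiding example is the product of many copies of $\PP^1$, whose secant varieties $S^k(X)$ describe mixtures of $k+1$ Bernoulli models. We write $n$ for the dimension of $X$, and $N$ for the dimension of the space of tensors. By counting parameters, uniqueness requires $k+1\leq N/(n+1)$.

One says that $X$ is \emph{$k$-identifiable} if a general point of $S^k(X)$ has only one decomposition with $k+1$ summands. Much is known about this property. Starting from the dimensions computed in \cite{CGG}, Bocci and Chiantini \cite{BC} proved that $(\PP^1)^m$ is $k$-identifiable for $m>5$ and $k+1\leq 2^{m-1}/m$. Casarotti and Mella \cite{CM} reached $k+1\leq\lfloor 2^m/(m+1)\rfloor-1$. For other products, the results of \cite{MM} and \cite{TC} come within about $n$ of the value $N/(n+1)$.

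In these theorems both the points of the decomposition and their coefficients are general. Thus they say nothing about coefficients which depend on the points. Angelini and Chiantini \cite{AC} showed that the distinction is real. The span of $14$ general eighth powers of ternary linear forms contains special forms with a second decomposition, although its general element has only one. So we ask for which $k$ \emph{all} the points of a general secant space are identifiable. When this happens, we call $X$ \emph{fully $k$-identifiable}. The notion also makes sense modulo a linear subspace (Definition \ref{full}). We prove:

\begin{Thm}\label{main}
There is an absolute constant $C$ with the following property. Let $X=\PP^{d_1}\times\dots\times\PP^{d_m}\subset\PP(V)$ be a Segre product, and put $n=\dim X$, $N=\dim V$, $M=n/\max d_l$. If
$$k+1\leq \bigl(1-CM^{-1/7}\bigr)\,\frac{N}{n+1},$$
then $X$ is fully $k$-identifiable. Moreover, it is fully $k$-identifiable modulo every linear subspace $\Lambda\subset V$ of dimension at most $N/n$.
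\end{Thm}

For equal factors one has $M=m$. The bound is asymptotically optimal as $M\to\infty$, uniformly in the dimensions of the factors. No generality is required of $\Lambda$. In statistical terms, for almost all components the mixture is identifiable whatever the weights are, even if an arbitrary set of $N/n$ cells of the table is missing (Corollary \ref{stat}).

\smallskip

To our knowledge, the earlier results on Segre products which apply to all coefficients reach only values of $k$ of order $\sqrt N$. The model for them is Kruskal's criterion \cite{K}, used after grouping the factors (see \cite{AMR} and \cite{COV2}). For $(\PP^1)^m$, Allman, Matias and Rhodes \cite{AMR} obtain in this way a range of order $2^{m/2}$. Theorem \ref{main} replaces it with
$$k+1\leq (1-o(1))\,\frac{2^m}{m+1}.$$

One cannot go all the way to the generic rank.

\begin{Thm}\label{fail}
For large $m$, the product $(\PP^1)^m$ is not fully $k$-identifiable if $k+1\geq 2^m/(m+2)+2^{0.7m}$.
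\end{Thm}

Hence, by \cite{CM}, there are about $2^m/m^2$ values of $k$ for which $(\PP^1)^m$ is $k$-identifiable, but not fully.

For Veronese surfaces, the exact range of full identifiability is found in \cite[Section 3]{AC}, and it is asymptotic to $N/4$. For Veronese varieties of dimension $n$ and large degree, Kruskal's criterion gives about $N/2^n$. We obtain the correct order of magnitude, $N/n$.

\begin{Thm}\label{SV}
There is an absolute constant $C$ with the following property. Let $X$ be a Segre--Veronese product with $n\geq C$ and $N\geq Cn^4$, in which every factor embedded in degree one has dimension at most $n/3$. Then $X$ is fully $k$-identifiable modulo $\Lambda$, whenever $k+1$ and $\dim\Lambda$ are at most $N/(Cn)$.
\end{Thm}

For large $n$, this covers forms of every degree $\geq5$ and cubical tensors of every order $\geq 5$. It does not cover degree or order $3$ and $4$. We have not tried to optimize the constants, and our theorems give nothing new for small formats.

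\smallskip

The usual approach to identifiability moves the coefficients in order to produce a contact locus. This is impossible here, since a second decomposition may exist for just one choice of the coefficients. We move the points instead. Many hyperplanes turn out to be tangent to $X$ along both decompositions, and their Hessians form a system of quadrics which is block diagonal in two ways. We show that the two block structures have a block in common, and the group action then forces the two decompositions to share a point. The main difficulty is that the hyperplanes form an \emph{unknown} subspace of the space of tangent hyperplanes. So we need an estimate on Hessians which holds for all subspaces of given codimension (Proposition \ref{estimate}).

Two secant spaces are expected to meet, the first being general, when $(k+1)(n+2)>N$. This count agrees with Theorem \ref{fail} and with the case of ternary forms, and it suggests the following.

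\begin{Conj}
The largest value of $k+1$ for which $(\PP^1)^m$ is fully $k$-identifiable is $2^m/(m+2+o(1))$.
\end{Conj}

\section{Geometric background}\label{background}

The base field is $\CC$. Throughout, $X\subset\PP(V)$ is a Segre--Veronese product of dimension $n$, and $N=\dim V$. The product $G$ of the general linear groups of the factors acts transitively on $X$ and irreducibly on $V$. We write $\widehat X\subset V$ for the cone over $X$. For $P\in X$, we denote by $T_P$ the Zariski tangent space of $X$, and by $\widehat T_P\subset V$ the tangent space to the cone along $P$, which has dimension $n+1$.

\begin{Def}\label{full}
Let $\Lambda\subset V$ be a linear subspace. We call $X$ \emph{fully $k$-identifiable modulo $\Lambda$} if the following holds for general $P_0,\dots,P_k\in X$. For all nonzero vectors $p_i$ representing the $P_i$, and all $q_0,\dots,q_k\in\widehat X$ such that
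$$\sum p_i-\sum q_j\in\Lambda,$$
the vectors $q_j$ are the vectors $p_i$ in some order. We omit $\Lambda$ when it is zero.
\end{Def}

\begin{Rmk}\label{subsets}
The property passes to subsets of $\{P_0,\dots,P_k\}$: add the missing $p_i$ to both sums. In particular it passes from $k$ to $k-1$. For $\Lambda=0$, it implies that every point of $\langle P_0,\dots,P_k\rangle$ has a unique shortest decomposition.
\end{Rmk}

\begin{Def}
A \emph{family of short relations} of size $s\geq1$ consists of a nonempty open set $B\subset X^s$, in the classical topology, and of holomorphic maps $p_1,\dots,p_s,q_1,\dots,q_t:B\to\widehat X\setminus\{0\}$, with $0\leq t\leq s$. We require that, for all $P=(P_1,\dots,P_s)\in B$ and all $i,j$,
\begin{equation}\label{rel}
[p_i(P)]=P_i,\qquad [q_j(P)]\neq P_i,\qquad \sum p_i(P)-\sum q_j(P)\in\Lambda .
\end{equation}
\end{Def}

\begin{Lem}\label{short}
If $X$ is not fully $k$-identifiable modulo $\Lambda$, there is a family of short relations of size $s$, with $(k+1)/2\leq s\leq k+1$.
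\end{Lem}

\begin{proof}
The tuples which violate Definition \ref{full} form a dense constructible set. In a violating relation, delete the $q_j$ which are zero, and absorb in $p_i$ every $q_j$ proportional to it. Some number $s'\geq1$ of the $p_i$ remain nonzero, and at most $s'$ of the $q_j$ are left. Thus, for some $t'\leq s'$, the variety of relations as in \eqref{rel}, with $s'$ and $t'$ terms, dominates $X^{s'}$. A local section is a family of size $s'$.

Now add up $\lfloor (k+1)/s'\rfloor$ copies of this family, in independent variables. Remove the nowhere dense closed set where some $[q_j]$ of one copy equals some $P_i$ of another.
\end{proof}

We will use the following form of the stationarity lemma of Taveira Blomenhofer and Casarotti \cite[Section 3]{TC}, which goes back to \AA dlandsvik and Nenashev. We recall their argument.

\begin{Lem}\label{translates}
Let $E\subset V$ be a subspace of dimension $\ell>0$. Then $\lfloor N/\ell\rfloor+\ell$ general $G$-translates of $E$ span $V$. If $(t+\ell)\ell\leq N$, then $t$ general translates are independent.
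\end{Lem}

\begin{proof}
Let $a_i$ be the dimension of $E'=E\cap(g_1E+\dots+g_iE)$, for general $g_j\in G$. Suppose that $a_i=a_{i+1}>0$. Then $E'$ does not change when we add a general translate, so it does not depend on the general elements $g_j$. It follows that $gE'\subset g_1E+\dots+g_iE$ for general $g$, and the sum is $V$ by irreducibility.

Thus, once positive, $a_i$ increases strictly until the sum is $V$. If $t$ general translates are dependent, then $a_{t-1}>0$, and so $t-1+\ell$ of them span $V$. Both claims follow.
\end{proof}

Let $H\in V^*$ vanish on $\widehat T_P$, and fix a vector $p$ representing $P$. The Hessian of $H|_{\widehat X}$ at $p$ induces a symmetric bilinear form $H_P$ on $T_P$. Rescaling $p$ multiplies all the forms $H_P$ by the same nonzero constant, which will not matter.

For $P=(P_1,\dots,P_s)\in X^s$, let $\HH(P)\subset V^*$ be the space of linear forms vanishing on all the $\widehat T_{P_i}$. We write $T_i$ for $T_{P_i}$ and $H_i$ for $H_{P_i}$. Hessians of a general element of $\HH(P)$ are used in \cite{COV1} to test generic identifiability. We need to measure how much they degenerate on a subspace.

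\begin{Def}\label{defs}
Fix a subspace $L\subset\HH(P)$.

An \emph{orthogonal pair} at $i$ consists of subspaces $U,U'\subset T_i$ such that
$$\dim U\leq\dim U',\qquad \dim U+\dim U'\geq n,\qquad H_i(U,U')=0\ \text{ for all }H\in L.$$
We let $\kappa_i(L)$ be the largest value of $\dim U$, and we call $i$ \emph{simple} if $\kappa_i(L)=0$.

A \emph{link} from $l$ to $i$ is a pair of linear maps $\phi:T_l\to T_i$, $\psi:T_i\to T_l$ such that
$$H_i(u,\phi v)=H_l(\psi u,v)\qquad\text{for all }H\in L,\ u\in T_i,\ v\in T_l .$$
Two distinct indices are \emph{twins} if they have a link with $\phi$ and $\psi$ bijective. We set
$$\delta(L)=\sum_i\kappa_i(L)+\#\{i: i\text{ has a twin}\}.$$
Finally, for general $P\in X^s$, we let $f_s(\rho)$ be the maximum of $\delta(L)$ over \emph{all} subspaces $L\subset\HH(P)$ of codimension at most $\rho$.
\end{Def}

\begin{Rmk}\label{links}
The common kernel of the forms $H_i$, $H\in L$, has dimension at most $\kappa_i(L)$. If $(\phi,\psi)$ is a link from $l$ to $i$, then $(\psi,\phi)$ is a link from $i$ to $l$. Links can be composed, as $(\phi\phi',\psi'\psi)$. So twins fall into equivalence classes, and if $x$ indices have a twin, there are at least $x/3$ disjoint pairs of twins. A twin of a simple index is simple. Orthogonal pairs and links persist when $L$ is replaced by a subspace.
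\end{Rmk}

\section{Proof of the Theorem}

We begin with some Linear Algebra, in the spirit of Schur's Lemma. Call an index $i$ \emph{isolated} for $L$ if it is simple, every link from an index $l\neq i$ to $i$ has $\phi=0$, and every link $(\phi,\phi)$ from $i$ to itself is scalar.

\begin{Lem}\label{linalg}
Every $L\subset\HH(P)$ has a subspace $L'$, of codimension at most $n\,\delta(L)$, with the following property: if $\delta(L')<s$, then some index is isolated for $L$.
\end{Lem}

\begin{proof}
Unless otherwise stated, all notions refer to $L$.

First, a nonzero link between simple indices, possibly equal, consists of two isomorphisms. Indeed, by symmetry we may assume $\rk\phi\geq\rk\psi$. Then $\ker\psi$ and $\im\phi\neq0$ are orthogonal in $T_i$, and their dimensions add up to at least $n$. As $i$ is simple, $\ker\psi=0$, and both maps have rank $n$. By subtracting an eigenvalue, we also see that a link $(\phi,\phi)$ from a simple index to itself is scalar.

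Now let $l$ be an index which is not simple. Let $U_l\subset T_l$ be the sum of the spaces $\im\psi$, over all links from $l$ to simple indices. We claim that
\begin{equation}\label{Ul}
\dim U_l\leq\kappa_l(L).
\end{equation}
Choose finitely many links $(\phi_a,\psi_a)$, from $l$ to simple indices $i_a$, such that $U_l=\sum\im\psi_a$. The space $U'_l=\bigcap\ker\phi_a$ is orthogonal to $U_l$. The pair $(\phi_a\psi_b,\phi_b\psi_a)$ is a link between simple indices. If it were nonzero, $\phi_a$ and $\psi_a$ would be bijective, and $l$ would be simple. So it is zero, and $U_l\subset U'_l$.

Endow $Z=\bigoplus_a T_{i_a}$ with the forms $\bigoplus H_{i_a}$, $H\in L$. Orthogonal subspaces $A,A'\subset Z$ satisfy $\dim A+\dim A'\leq\dim Z$. For one summand this holds because the index is simple. In general, write $Z=Z_1\oplus Z_2$ and apply induction to $A\cap Z_1$ and the projection of $A'$ to $Z_1$, and then to the projection of $A$ to $Z_2$ and $A'\cap Z_2$.

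The kernel of $\sum\psi_a:Z\to T_l$ is orthogonal to the image of $(\phi_a):T_l\to Z$. So the inequality gives $n-\dim U'_l\leq\dim U_l$. Thus $U_l,U'_l$ is an orthogonal pair, which proves \eqref{Ul}.

Let $L'$ consist of the $H\in L$ with $H_l(U_l,T_l)=0$ for all non-simple $l$. By \eqref{Ul}, its codimension is at most $n\,\delta(L)$. If $\delta(L')<s$, some index $i$ is simple and has no twin for $L'$, hence also for $L$. Let $(\phi,\psi)$ be a link from $l\neq i$ to $i$. If $l$ is simple, the link is zero, since $i$ has no twin. Otherwise $H_i(u,\phi v)=H_l(\psi u,v)=0$ for all $H\in L'$. Then $\phi=0$, since $i$ is simple for $L'$.
\end{proof}

The next statement turns a bound on $f_s$ into identifiability. The use of self-adjoint projectors to compare block decompositions is classical, and underlies the method of simultaneous diagonalization.

\begin{Prop}\label{criterion}
Assume that the spaces $\widehat T_{P_i}$ at $s$ general points are independent. Suppose that
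$$\rho_0\geq s+3\dim\Lambda,\qquad \rho_1\geq\rho_0+nf_s(\rho_0),\qquad \rho_2\geq\rho_1+nf_s(\rho_1),$$
and that $f_s(\rho_2)<s$. Then there is no family of short relations of size $s$.
\end{Prop}

\begin{proof}
Suppose that such a family exists, and fix a general $P\in B$. Put $T=\bigoplus T_i$, $Q_j=[q_j(P)]$ and $T'_j=T_{Q_j}$. Let $\Phi_j:T\to T'_j$ be the differential of $[q_j]$.

An element $\xi$ of the Lie algebra of $G$ determines tangent vectors $\xi P_i\in T_i\subset T$ and $\xi Q_j\in T'_j$. Since $P_i\neq Q_j$, some $\xi$ has $\xi P_i=0$ and $\xi Q_j\neq0$. So a general $\xi$, which we now fix, satisfies
\begin{equation}\label{xi}
\xi Q_j\neq\Phi_j(\xi P_i)\qquad\text{for all }i,j .
\end{equation}

Let $L_0$ be the space of the $H\in\HH(P)$ which vanish on all the $\widehat T_{Q_j}$ and on $\Lambda+\xi\Lambda+\xi^2\Lambda$. Differentiating \eqref{rel} with respect to $P_i$, we get
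$$\widehat T_{P_i}\subset\langle p_1,\dots,p_s\rangle+\sum_j\widehat T_{Q_j}+\Lambda .$$
Hence $L_0$ has codimension at most $s+t(n+1)+3\dim\Lambda$ in $V^*$. As $\HH(P)$ has codimension $s(n+1)$, the codimension of $L_0$ in $\HH(P)$ is at most $\rho_0$.

Apply $e^{\tau\xi}$ to the family, where $\tau$ is a new parameter. The tangent space to $B\times\CC$ at $(P,0)$ is $\Theta=T\oplus\CC$. The differentials of the moving points are
$$\pi_i(v,\tau)=v_i+\tau\,\xi P_i\in T_i,\qquad \sigma_j(v,\tau)=\Phi_j(v)+\tau\,\xi Q_j\in T'_j .$$
For $H\in L_0$, the function $H\bigl(e^{\tau\xi}(\sum p_i-\sum q_j)\bigr)$ is divisible by $\tau^3$, so its Hessian at $(P,0)$ is zero. We obtain two expressions for one symmetric form on $\Theta$:
\begin{equation}\label{beta}
\beta_H(\theta,\theta')=\sum_iH_i(\pi_i\theta,\pi_i\theta')=\sum_jH_{Q_j}(\sigma_j\theta,\sigma_j\theta').
\end{equation}

The map $\pi=(\pi_i):\Theta\to T$ is onto. By \eqref{beta}, it sends the kernel of $\sigma=(\sigma_j)$ into the sum of the common kernels of the $H_i$, $H\in L_0$. Therefore $\rk\sigma\geq sn-f_s(\rho_0)$. Since $t\leq s$, the cokernel of $\sigma$ has dimension at most $f_s(\rho_0)$. So we can choose subspaces $E_j\subset T'_j$, with $\sum\dim E_j\leq f_s(\rho_0)$, such that the induced map
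$$\bar\sigma:\Theta\to\bigoplus_jT'_j/E_j$$
is onto. Let $L_1$ be the space of the $H\in L_0$ with $H_{Q_j}(E_j,T'_j)=0$ for all $j$. Its codimension in $\HH(P)$ is at most $\rho_1$. By Lemma \ref{linalg} and the assumption $f_s(\rho_2)<s$, some index $i$ is isolated for $L_1$.

Let $\gamma$ be a linear right inverse of $\bar\sigma$, and put $\mu_j=\gamma\circ\mathrm{pr}_j\circ\bar\sigma$, where $\mathrm{pr}_j$ is the projector on the $j$-th summand. The endomorphism $\mu_j$ of $\Theta$ factors through $\sigma_j$. For $H\in L_1$ we have
$$\beta_H(\mu_j\theta,\theta')=H_{Q_j}(\sigma_j\theta,\sigma_j\theta')=\beta_H(\theta,\mu_j\theta').$$
Taking $\theta\in T_i$ and $\theta'\in T_l$, we see that $(\pi_i\mu_j|_{T_l},\,\pi_l\mu_j|_{T_i})$ is a link from $l$ to $i$. Thus $\pi_i\mu_j$ is zero on $T_l$ for $l\neq i$, and it is a scalar $\lambda_j$ on $T_i$.

As $i$ is simple, $\pi_i$ kills every vector in the common kernel of the $\beta_H$, $H\in L_1$. This kernel contains $\mu_j(\ker\pi)$ and the image of $1-\sum\mu_j$. Hence $\pi_i\mu_j=\lambda_j\pi_i$ on all of $\Theta=T\oplus\ker\pi$, and $\sum\lambda_j=1$.

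Pick $j$ with $\lambda_j\neq0$. Then $\ker\sigma_j\subset\ker\pi_i$, and equality holds because $\rk\pi_i=n\geq\rk\sigma_j$. But $(-\xi P_i,1)\in\ker\pi_i$. So $\xi Q_j=\Phi_j(\xi P_i)$, which contradicts \eqref{xi}.
\end{proof}

It remains to bound $f_s$. We specialize the points to coordinate slices, as in the induction of Abo, Ottaviani and Peterson \cite{AOP}, and then we count on a Hamming graph.

\begin{Prop}\label{estimate}
Let $X$ be a Segre product, $d=\max d_l$ and $M=n/d$. Assume that $M$ is larger than a suitable absolute constant. Let $M^{-1/7}\leq\eps\leq1/4$ and $s\leq(1-\eps)N/(n+1)$. Then the spaces $\widehat T_{P_i}$ at $s$ general points are independent, and
$$f_s\Bigl(\frac{KN}{n}\Bigr)\leq 10^6\,\frac{K^2N}{\eps n^2}\qquad\text{for }1\leq K\leq\sqrt M .$$
\end{Prop}

\begin{proof}
\emph{Step 1: a special configuration.}
Write $X=Y\times Y'$, where $Y\subset\PP(W)$ is a product of some of the factors, whose dimension $n_0$ satisfies
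$$5d\log_2(2M)\leq n_0<5d\log_2(2M)+d .$$
Then $n_0\leq n/10$, and $Y'$ has at least five factors. Since $(x+1)^{1/x}$ is decreasing, $N_0=\dim W$ satisfies $N_0\geq(d+1)^{n_0/d}\geq(dM)^5=n^5$.

Let $\Omega$ be the set of coordinate points of $Y'$. Two of them are \emph{neighbours} if they differ in exactly one factor. This makes $\Omega$ a regular graph of degree $n-n_0\geq0.9\,n$. We have $N=N_0|\Omega|$, and a linear form on $V$ is a collection $H=(H^u)_{u\in\Omega}$ of forms $H^u\in W^*$. Put
$$s_0=\Bigl\lceil\frac{(1-\eps)N_0}{n+1}\Bigr\rceil,\qquad h_0=N_0-s_0(n+1),\qquad b=\Bigl\lfloor\frac{h_0}{n_0}\Bigr\rfloor,$$
so that $\eps N_0/2\leq h_0\leq\eps N_0$ and $b\geq h_0/(2n_0)$.

Over each $u\in\Omega$, take $s_0$ points $(y,u)$, all the points $y\in Y$ being general. For this configuration $\HH=\bigoplus\HH_u$. Here $\HH_u\subset W^*$ consists of the forms which are singular at the points $y$ over $u$ and vanish at the points $y$ over the neighbours of $u$.

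We have $(s_0+b+n_0+1)(n_0+1)\leq N_0/4+N_0/2+N_0/4$. So, by Lemma \ref{translates}, $s_0+b$ general tangent spaces to the cone over $Y$ are independent. General simple points impose independent conditions on a linear system until it is empty, and $bn_0\leq h_0$. We get:
\begin{itemize}
\item[(a)] $\dim\HH_u=h_0$;
\item[(b)] for any set of at most $b$ points $y$ over neighbours of $u$, the differentials map $\HH_u$ onto $\bigoplus (T_yY)^*$;
\item[(c)] any set of at most $h_0$ points $y$ over vertices at distance $2$ from $u$ imposes independent conditions on $\HH_u$.
\end{itemize}
By (a), the $s_0|\Omega|\geq s$ tangent spaces of the configuration are independent. This proves the first claim.

The tangent space at $(y,u)$ is $T_yY\oplus\bigoplus_c\CC e_c$, where $c$ runs over the neighbours of $u$. The diagonal torus of $Y'$ fixes our points, and acts on these summands with distinct characters. The Hessian of $H$ at $(y,u)$ involves only the $H^w$ with $w$ at distance at most $2$ from $u$. For $v\in T_yY$, and for $c,c'$ differing from $u$ in different factors, we have
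\begin{equation}\label{hess}
H_{(y,u)}(v,e_c)=(dH^c)_y(v),\qquad H_{(y,u)}(e_c,e_{c'})=H^w(y),
\end{equation}
where $w$ is the fourth vertex of the square $u,c,w,c'$.

\smallskip
\emph{Step 2: specialization.}
Put $\rho=KN/n$ and $F=10^6K^2N/(\eps n^2)$. Notice that $F\geq10^6n^3|\Omega|$. Suppose that $f_s(\rho)>F$. Add general points until there are $s_0|\Omega|$ of them, and intersect $L$ with the new space $\HH(P)$. We find, for general $P$, a subspace $L$ of codimension at most $\rho$ such that either
\begin{itemize}
\item[(I)] $\sum\kappa_i(L)>F/2$, or
\item[(II)] there are more than $F/6$ disjoint pairs of twins.
\end{itemize}
The same dimensions and indices occur for a dense set of tuples $P$. On the open set where the tangent spaces are independent, the spaces $\HH(P)$ form a vector bundle. There, the existence of $L$ with orthogonal pairs of given dimensions at given indices is a closed condition, because Grassmannians are projective. The same is true for the existence of $L$ with nonzero links between given pairs of indices. So these objects also exist for the special configuration, however we label its points.

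In case (I), put $\omega=\sum\kappa_i$. Deal the labels to the vertices cyclically, in decreasing order of $\kappa_i$. The sum of the $\kappa_i$ over any vertex is then at most $\omega/|\Omega|+n\leq2\omega/|\Omega|$. By Borel's fixed point theorem, we may take $L$ and all the orthogonal pairs stable under the torus.

In case (II), keep $\omega>F/12$ of the pairs, with $\omega$ divisible by $|\Omega|$. Let $u'$ be obtained from $u$ by shifting cyclically the coordinate point in every factor. For each $u$, place $\omega/|\Omega|$ pairs with one point over $u$ and the other over $u'$. This uses $2\omega/|\Omega|\leq s_0$ points over each vertex. Again we may take $L$ stable under the torus, so that it is spanned by forms with a single component $H^w$. Such a form has zero Hessian over $u$ or over $u'$, since these vertices are at distance at least $5$. Thus both sides of the equation of a link vanish. As the link is nonzero, the Hessians have a nonzero common kernel at one of the two points. There we take for $U$ a torus-stable line in the kernel, and for $U'$ the whole tangent space.

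In both cases we reach the following situation. We have $L=\bigoplus L_u$, where $L_u\subset\HH_u$ has codimension $\rho_u$, and $\sum\rho_u\leq\rho$. Some points are \emph{marked} with a torus-stable orthogonal pair $U,U'$, and have \emph{weight} $\kappa=\dim U\geq1$. The total weight is $\omega>F/12$, and the weight over each vertex is at most $2\omega/|\Omega|$.

\smallskip
\emph{Step 3: the count.}
Put $\alpha=2K/(\eps n)$ and $\Delta=1/(1000\alpha)$. Then $\rho\leq\alpha h_0|\Omega|$. Since $K/\eps\leq M^{9/14}$ and $M$ is large, we have
$$d\leq\Delta\leq n/10,\qquad \alpha+10n_0\alpha\leq1/10 .$$
The sets $\Omega_1=\{u:L_u=0\}$ and $\Omega_2=\{u:\rho_u\geq b\}$ satisfy $|\Omega_1|\leq\alpha|\Omega|$ and $|\Omega_2|\leq2n_0\alpha|\Omega|$.

At a marked point $(y,u)$, write $U=U_0\oplus\langle e_c:c\in A\rangle$, with $U_0\subset T_yY$. The space $U'$ contains all but at most $\kappa'=\min(\kappa,n/2)$ of the vectors $e_c$. We divide the marked points into three classes.

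The first class consists of the points with $\dim U_0\geq\kappa/2$. For such a point, at least $0.4\,n$ neighbours $c$ of $u$ have $e_c\in U'$. By \eqref{hess}, for these $c$ the differentials at $y$ of the forms in $L_c$ vanish on $U_0$. Fix $c\notin\Omega_2$. By (b), fewer than $b$ points impose conditions of this kind on $L_c$, and the sum of their numbers $\dim U_0$ is at most $\rho_c$.

Call \emph{exceptional} the vertices with more than $n/5$ neighbours in $\Omega_2$. There are at most $5|\Omega_2|\leq10n_0\alpha|\Omega|$ of them. A point of the first class over any other vertex contributes at least $\kappa n/10$ to $\sum\rho_c$. So these points have total weight at most $10\rho/n\leq\rho/\Delta$.

All the remaining marked points have $|A|>\kappa/2$. Let $g(c)$ be the number of neighbours of $c$ outside $\Omega_1$. Call $c\in A$ \emph{rich}, for the given point, if $g(c)\geq\kappa'+2\Delta$. The second class consists of the remaining points with at least $\kappa/4$ rich elements.

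Let $c$ be rich. All but at most $d$ of its neighbours $w$ belong to a square $u,c,w,c'$, and different $w$ give different $c'$. So at least $\Delta$ neighbours $w\notin\Omega_1$ have $e_{c'}\in U'$. By \eqref{hess}, $y$ is a base point of $L_w$ for each of them. A vertex $w$ arises from at most two elements $c$, so $y$ is a base point of at least $\kappa\Delta/8$ nonzero systems $L_w$. By (c), a nonzero $L_w$ has at most $\rho_w$ such base points. Hence the second class has total weight at most $8\rho/\Delta$.

For a point in the third class, more than $\kappa/4$ neighbours $c$ of $u$ satisfy $g(c)<\kappa'+2\Delta\leq0.7\,n$. They belong to the set $\Omega_3$ of vertices with at least $n/5$ neighbours in $\Omega_1$, and $|\Omega_3|\leq5\alpha|\Omega|$. For $u\notin\Omega_1$, let $\chi(u)$ be the sum of $1/g(c)$ over the neighbours $c\in\Omega_3$ of $u$. By the definition of $g$,
$$\sum_{u\notin\Omega_1}\chi(u)\leq|\Omega_3| .$$
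If a point of the third class lies over $u\notin\Omega_1$, then
$$\chi(u)\geq\frac{\kappa}{4(\kappa+2\Delta)}\geq\frac1{12\Delta}.$$
This happens for at most $60\alpha\Delta|\Omega|=0.06\,|\Omega|$ vertices. We declare these vertices exceptional as well, together with those in $\Omega_1$.

In all, at most $|\Omega|/4$ vertices are exceptional, and they carry weight at most $\omega/2$. The other vertices carry weight at most $9\rho/\Delta$. Therefore
$$\omega\leq\frac{18\rho}{\Delta}=36000\,\frac{K^2N}{\eps n^2}<\frac F{12},$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_0$ be a large constant, and put $\eps=C_0M^{-1/7}$ and $C=4C_0$. If $\eps>1/4$, the statement is empty. So assume $\eps\leq1/4$, which makes $M$ large. By Remark \ref{subsets}, it is enough to treat $k+1=\lfloor(1-\eps)N/(n+1)\rfloor$. If the conclusion fails, Lemma \ref{short} gives a family of short relations of size $s$, with $N/(4n)\leq s\leq k+1$.

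By Proposition \ref{estimate}, there are absolute constants $C_1,C_2$, independent of $C_0$, such that
$$\rho_0=\frac{4N}{n},\qquad\rho_1=\frac{C_1N}{\eps n},\qquad\rho_2=\frac{C_2N}{\eps^3n}$$
satisfy the three displayed inequalities of Proposition \ref{criterion}. The values $K=4$, $C_1/\eps$, $C_2/\eps^3$ are indeed at most $\sqrt M$, for large $C_0$. Applying Proposition \ref{estimate} once more, and using $M\leq n$, we get
$$f_s(\rho_2)\leq\frac{10^6C_2^2N}{\eps^7n^2}\leq\frac{10^6C_2^2}{C_0^7}\cdot\frac Nn<s .$$
This contradicts Proposition \ref{criterion}.
\end{proof}

\begin{Cor}\label{stat}
Let $k+1\leq(1-Cm^{-1/7})\,2^m/(m+1)$. The following holds for almost every choice of $k+1$ product distributions on $\{0,1\}^m$, and then for all positive weights. If a mixture of at most $k+1$ product distributions agrees with the resulting mixture outside a set of at most $2^m/m$ cells, then it has the same components and the same weights.
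\end{Cor}

\begin{proof}
Apply Theorem \ref{main} to the finitely many coordinate subspaces of dimension at most $2^m/m$. The real points of a proper subvariety of $X^{k+1}$ have measure zero.
\end{proof}

\section{Results for Segre--Veronese products}

If we only ask for a constant fraction of the generic rank, the bound on $f_s$ follows directly from Lemma \ref{translates}.

\begin{proof}[Proof of Theorem \ref{SV}]
Let $\mathcal Q_P$ be the space of all the Hessians $H_P$ at a point $P$. In standard affine coordinates centered at $P$, it is spanned by the quadratic monomials, except for those whose two variables come from the same factor of degree one. The second osculating space of $\widehat X$ at $P$ has dimension $n+1+\dim\mathcal Q_P\leq n^2$.

By Lemma \ref{translates}, $n+1$ general osculating spaces are independent. So the sum $E$ of one osculating space and $n$ tangent spaces, at general points, is direct, and $\dim E\leq3n^2$. By the same Lemma, $a=\lfloor N/(6n^2)\rfloor$ general translates of $E$ are independent. Thus, for $s\leq an$ general points, the tangent spaces are independent and
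\begin{equation}\label{onto}
\HH(P)\longrightarrow\bigoplus_{i\in J}\mathcal Q_{P_i}\quad\text{is onto whenever }|J|\leq a .
\end{equation}

An orthogonal pair with $\dim U=\kappa$ imposes at least $\kappa n/12$ conditions on $\mathcal Q_P$. To see this, degenerate $U$ and $U'$ to coordinate subspaces by the diagonal torus, which cannot increase the number of conditions. Each coordinate of $U$ forms a monomial of $\mathcal Q_P$ with at least $n/2-n/3$ coordinates of $U'$, and each monomial is counted at most twice. A pair of twins imposes at least $\dim\mathcal Q_P\geq n$ conditions on the sum of the two spaces of Hessians.

Let $L$ have codimension at most $\rho\leq N/(100n)$, so that $12\rho/n<a$. By \eqref{onto}, $\sum_{i\in J}\kappa_i(L)\leq12\rho/n$ whenever $|J|\leq a$. Hence fewer than $a$ indices are not simple, and the bound holds for the whole sum. In the same way, there are at most $\rho/n$ disjoint pairs of twins. Therefore
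$$f_s(\rho)\leq15\rho/n .$$

Now take $k+1=\lfloor10^{-6}N/n\rfloor$ and $\dim\Lambda\leq10^{-6}N/n$. Put $\rho_0=4\cdot10^{-6}N/n$, $\rho_1=16\rho_0$ and $\rho_2=256\rho_0$. If $(k+1)/2\leq s\leq k+1$ and $n\geq10^5$, then
$$f_s(\rho_2)\leq3840\rho_0/n<\rho_0/16\leq s .$$
We conclude by Proposition \ref{criterion}, Lemma \ref{short} and Remark \ref{subsets}.
\end{proof}

\section{Results for large $k$}

We now construct second decompositions, starting from the exceptional case found by Bocci and Chiantini. By \cite[Proposition 4.1]{BC} and its proof, a general point of $S^4((\PP^1)^5)$ has two decompositions with five summands, both lying on an elliptic normal curve in $\PP^9$. Any nine distinct points of such a curve are independent. So the two sets are disjoint, and their spans meet in a single point. The five tangent spaces at either set are independent, by Terracini's Lemma, since $(\PP^1)^5$ is not defective \cite{CGG}.

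\begin{Prop}\label{large}
Let $X$ be a Segre product with at least $5t$ factors, where $t\geq1$, and put $\eta=(4t+1)/5^t$. If
$$k+1\geq\frac{N}{n+2-\eta}+25^t(n+2),$$
then $X$ is not fully $k$-identifiable.
\end{Prop}

\begin{proof}
Divide the factors into $t$ groups of at least five, and write accordingly $V=W_1\otimes\dots\otimes W_t$. In each group, embed $(\PP^1)^5$ by choosing a line in five of the factors and a point in the others. We obtain a vector $w_l\in W_l$ with two disjoint decompositions, whose spans $A_l$ and $B_l$ have dimension $5$ and meet in $\CC w_l$.

The five tangent spaces at the second decomposition remain independent in the larger product. Indeed, the new tangent directions of each factor lie in a separate summand of $W_l$. They are independent there, because the five points stay independent after that factor is forgotten.

Multiply out the decompositions of the $w_l$. We get
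$$w_1\otimes\dots\otimes w_t=\sum_{i=1}^gp_i=\sum_{j=1}^gq_j,\qquad g=5^t,$$
with $[p_i]\neq[q_j]$ for all $i,j$. The spaces $\widehat T_{[q_j]}$ are independent, as they lie in tensor products of independent spaces. The $p_i$ form a basis of $A=A_1\otimes\dots\otimes A_t$.

Choose a complement $Z_l$ of $B_l$ in $W_l$ which meets $A_l$ in dimension $4$, and grade $V$ by the number of tensor factors taken from the $Z_l$. The spaces $\widehat T_{[q_j]}$ lie in degrees $\leq1$. The space $A$ is graded, and its part of degree $\leq1$ has dimension $1+4t$. Hence the dimension $\ell$ of $E=A+\sum\widehat T_{[q_j]}$ satisfies
$$g(n+2-\eta)\leq\ell\leq g(n+2).$$

By Lemma \ref{translates}, $\lfloor N/\ell\rfloor+\ell$ general translates of $E$ span $V$. Add up the corresponding translates of our relation. This gives a relation $\sum p_i=\sum q_j$, with $s\leq g(N/\ell+\ell)\leq k+1$ terms on each side, such that $[p_i]\neq[q_j]$ for all $i,j$ and
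$$\langle p_1,\dots,p_s\rangle+\sum_j\widehat T_{[q_j]}=V .$$
So the map $\CC^s\times\widehat X^s\to V$, $(x,q')\mapsto\sum x_ip_i-\sum q'_j$, is a submersion at the point $x=(1,\dots,1)$, $q'=q$. By the implicit function theorem, the relation persists, with suitable coefficients, under every small displacement of the points $[p_i]$. Thus $X$ is not fully $(s-1)$-identifiable, and the claim follows from Remark \ref{subsets}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
Take $t=\lfloor m/7\rfloor$ in Proposition \ref{large}. Both $2^m\eta$ and $25^t(m+2)$ are $O(2^{0.67m})$.
\end{proof}

\end{document}
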